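# Piecewise smoothness and the mean area of shocks for the randomly kicked Burgers equation in any dimension

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

**1.1.** We study viscosity solutions of
$$\partial_t\varphi+\tfrac12|\nabla\varphi|^2=\sum_{n\in\mathbb Z}F_n(x)\,\delta(t-n),\qquad x\in\mathbb R^d. \tag{1.1}$$
The velocity $\nabla\varphi$ solves the forced inviscid Burgers equation. If $\varphi_n$ is the solution just before the $n$-th kick, then (1.1) means
$$\varphi_{n+1}(x)=\min_{z}\left\{\varphi_n(z)+F_n(z)+\tfrac12|x-z|^2\right\}. \tag{1.2}$$

The $F_n$ are independent copies of a centered stationary Gaussian field with covariance $K\in C^\infty(\mathbb R^d)$. We assume that $K$ is periodic under a discrete subgroup $\Gamma\subset\mathbb R^d$, possibly $\{0\}$, and that for some $c_0>0$
$$h(z):=K(0)-K(z)\ge c_0\min(|z|_\Gamma^2,1),\qquad |z|_\Gamma:=\operatorname{dist}(z,\Gamma). \tag{1.3}$$
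This holds with $\Gamma=\{0\}$ for every $K\not\equiv0$ that tends to zero at infinity. It holds with $\Gamma=\mathbb Z^d$ for periodic kicks that excite the lowest Fourier mode in each coordinate direction.

The *singular set* $\Sigma_n$ is the complement of the largest open set in which $\varphi_n$ is $C^\infty$. It contains the *shock set* $S_n$, where $\varphi_n$ is not differentiable. The *amplitude* $a(x)$ is the diameter of the superdifferential of $\varphi_n$ at $x$.

Semiconcavity bounds $\int a\,dH^{d-1}$ locally. It does not bound the area of $S_n$, and it allows $S_n$ to be dense. Since the kicks keep creating new shocks, the question is whether weak shocks accumulate as time goes on. We prove that they do not. Let $Q$ be a unit cube.

**Theorem A.** *Let $\varphi_0$ be affine. There are $C$ and $\kappa$, depending only on $d$ and $K$, such that for all $n\ge1$ and $0<\delta\le\frac12$,*
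$$\mathbb E\,H^{d-1}(\Sigma_n\cap Q)\le C, \tag{1.4}$$
$$\mathbb E\,H^{d-1}\{x\in\Sigma_n\cap Q:\ a(x)\le\delta\}\le C\,\delta\,\log^\kappa(1/\delta). \tag{1.5}$$

**1.2. Eternal solutions.** The statistically steady regime is described by solutions with an infinite past, and these have no smooth initial data. By an *eternal solution* we mean a sequence $(\varphi_n)_{n\in\mathbb Z}$ of random continuous functions such that

* (1.2) holds up to additive constants;
* $\liminf_{|x|\to\infty}\varphi_n(x)/|x|^2\ge0$;
* $\varphi_n-\varphi_n(0)$ is independent of $(F_m)_{m\ge n}$.

Our main result applies to all of them. It assumes neither stationarity nor uniqueness.

**Theorem 1.1.** *For every eternal solution, almost surely, for all $n$ and all bounded sets $B$,*
$$H^{d-1}(\Sigma_n\cap B)<\infty\qquad\text{and}\qquad H^{d-1}(\Sigma_n\setminus S_n)=0.$$

Thus $\varphi_n$ is $C^\infty$ outside a closed set of locally finite area.

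**Theorem 1.2.** *Suppose in addition that the field $\nabla\varphi_n$ is stationary in space and that $\mathcal E=\mathbb E|\nabla\varphi_n(0)|^2<\infty$. Then (1.4) and (1.5) hold with $C(1+\mathcal E)$ in place of $C$.*

**Corollary 1.1.** *Let $\Gamma=\mathbb Z^d$. For an eternal solution with periodic velocity and given mean velocity, the expected area of the singular set on the torus is finite.*

Solutions as in Theorem 1.2 exist for every $K$ considered here; see Remark A.1.

**1.3. Earlier work.** On the circle, E, Khanin, Mazel and Sinai [EKMS] proved that the stationary solution is piecewise smooth with finitely many shocks. On the line, stationary solutions for shot-noise kicks were constructed by Bakhtin [B1], who recently proved that their density of shocks is finite [B2]. His proof counts the turning points of the velocity profile, which is a one-dimensional notion.

On the $d$-torus the stationary solution was constructed by Iturriaga and Khanin [IK]. Khanin and Zhang [KZ] showed that the global minimizer is hyperbolic and that the solution is smooth near it. The global picture of smooth cells separated by shock hypersurfaces is described, with numerical evidence, in [BIK] and [BeK]. For the noncompact problem see the conjectures in [BaK].

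Under the hypotheses of [KZ], almost sure finiteness on the torus can presumably be extracted from that paper and the deterministic theory. That route needs a global minimizer, and none is expected without periodicity [BaK]. To our knowledge, for $d\ge2$ no finiteness result for eternal solutions was known on $\mathbb R^d$, and no bound on the mean area was known even on the torus.

For deterministic problems with smooth data, the singular set has finite area by theorems of Itoh and Tanaka [IT] and of Li and Nirenberg [LN]. Their bounds depend on the length of the minimizers, which here is unbounded or infinite. Lemma 2.2 below is a competitor estimate of the kind used in [LN]: a path is inserted between two nearby minimizers, and its cost is computed up to an error of fourth order.

Random linear tilts are used in [KZ] to obtain nondegeneracy, and the shear invariance in Fact 4 is standard. Varying one random parameter monotonically is Wegner's idea [W]. Section 4 is a modification argument in the spirit of van den Berg and Kesten [vK].

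**1.4.** Besides smoothness and independence in time, we use two properties of the forcing. Stationarity makes a shift of the endpoint equivalent to a linear tilt of the action. The Gaussian law lets us add a well of shape $h$ at any chosen point. We do not treat forcing that is white in time or nonquadratic Hamiltonians, and we have not optimized $\kappa$.

**1.5.** Here is an outline of the proof. At a shock of amplitude $\delta$, two backward minimizers start at the same point. We follow their separation for a time polynomial in $\log(1/\delta)$. There are three possibilities.

1. The separation reaches an inverse power of $\log(1/\delta)$.
2. It reaches a maximum $s$ and then becomes negligible.
3. It does neither.

In the first two cases there is a time at which the minimizers are at some distance $s\ge\delta$, with a barrier of height about $s^4$ between them. So low a barrier is unlikely. In Section 3 we show that its probability compensates exactly for the smallness of $s$. In the third case the action is nearly flat in many independent directions, and in Section 4 we show that this is very rare.

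Section 5 combines these estimates into a bound for the set where the velocity oscillates by $\delta$ on a ball of radius $r$. In Section 6 we prove smoothness near the remote past of a typical minimizer. The theorems are proved in Section 7.

## 2 Preliminaries

**2.1.** Unless stated otherwise, constants $c,C$ depend only on $d$ and $K$. Balls $B(x,r)$ and $B_R=B(0,R)$ are closed, and $|\cdot|$ also denotes Lebesgue measure. The random sets below are Borel sets or projections of Borel sets, so Fubini's theorem applies to them. Fix $r_0\in(0,\frac12]$ such that $|z|_\Gamma=|z|$ when $|z|\le r_0$. Note that $h(z)\le C|z|_\Gamma^2$.

We fix the time $n$, count time backward, and put
$$f_j=F_{n-j}\quad(j\ge1),\qquad V_j=\varphi_{n-j},\qquad U_j(x)=\tfrac12|x|^2-V_j(x).$$
The additive constants are chosen so that (1.2) is exact. The functions $U_j$ are convex. Modulo constants, $V_k$ is independent of $(f_1,\dots,f_k)$.

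The setting of Theorem A is called the *finite case*. A Galilean transformation reduces it to $\varphi_0=0$. We then put $f_j=V_j=0$ for $j>n$, and we use the randomness of $f_k$ only for $k\le n$.

Define
$$e_j(x,z)=\tfrac12|x-z|^2+f_j(z)+V_j(z)-V_{j-1}(x)\ge0 .$$
The *excess* of a path $y=(y_j)_{j\ge i}$ is $X(y)=\sum_{j>i}e_j(y_{j-1},y_j)$. If $X(y)=0$, we call $y$ a *minimizer from time $i$*. The default is $i=0$. Let $G_k(x,z)$ be the least excess of a path with $y_0=x$ and $y_k=z$. Then
$$G_k(x,z)=\mathcal L_k(x,z)+f_k(z)+V_k(z)-V_0(x),$$
where $\mathcal L_k(x,z)$ is the minimum of $\sum_{j\le k}\frac12|y_j-y_{j-1}|^2+\sum_{j<k}f_j(y_j)$ over such paths.

We record four standard facts.

*Fact 1.* A minimizer from time $i$ starts at every point $x$, and $\partial U_i(x)$ is the convex hull of the points $y_{i+1}$ of these minimizers. Minimizers satisfy
$$y_{j+1}-2y_j+y_{j-1}=\nabla f_j(y_j),\qquad j>i. \tag{2.1}$$

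*Fact 2.* For each $q$, the supremum of $|D^qf_j|$ over a unit ball has Gaussian tails.

*Fact 3.* Fix $p\in\mathbb R^d$ and put $\tau=-f_k(p)/K(0)$. Up to an additive constant,
$$f_k=f_k^\circ+\tau\,h(\cdot-p),$$
where $f_k^\circ$ is independent of the Gaussian variable $\tau$.

*Fact 4.* Put
$$\Phi=\mathcal L_k(0,\cdot)+f_k+V_k,\qquad \Psi_\xi(z)=\Phi(z)-\xi\cdot z-\min_{z'}\big(\Phi(z')-\xi\cdot z'\big).$$
For each $x$, the pair $(G_k(x,\cdot),f_k)$ has the same law as $(\Psi_{x/k},f_k)$.

To see Fact 4, substitute $y_j=\tilde y_j+(1-j/k)x$. This translates $f_1,\dots,f_{k-1}$ and adds $-x\cdot z/k$ and a constant to the kinetic energy.

**2.2.** For two minimizers $y,y'$ we always write
$$w_j=y_j'-y_j,\qquad s_j=|w_j|.$$
Suppose that both are minimizers from time $i$ or earlier. Expanding the squares gives
$$e_{i+1}(y_i,y'_{i+1})+e_{i+1}(y_i',y_{i+1})=w_i\cdot w_{i+1}. \tag{2.2}$$
Hence, if $y$ starts at time $0$, switching from $y$ to $y'$ after time $i$ shows that
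$$G_j(y_0,y_j')\le s_is_{i+1}\qquad\text{for all } j>i. \tag{2.3}$$

**Lemma 2.1.** *Let $U$ be convex and $\xi\in\partial U(p)$. Suppose that $U(p+u)\le U(p)+\xi\cdot u+\frac\Lambda2|u|^2$ for $|u|\le1$. If $|p'-p|\le\frac12$ and $\xi'\in\partial U(p')$, then $|\xi'-\xi|\le2\Lambda|p'-p|$.*

**Proof.** We have $U(p+u)\ge U(p)+\xi\cdot(p'-p)+\xi'\cdot(p+u-p')$. Therefore $(\xi'-\xi)\cdot(p+u-p')\le\frac\Lambda2|u|^2$. Choose $u$ so that $p+u-p'$ has length $|p'-p|$ and the direction of $\xi'-\xi$. ∎

Let $y$ be a minimizer, let $j\ge1$, and suppose $|D^2f_j|\le\Lambda$ on $B(y_j,1)$, with $\Lambda\ge1$. The inequality $e_j(y_{j-1},\cdot)\ge0$ shows that $U_j$ satisfies the hypothesis of Lemma 2.1 at $y_j$, with constant $3\Lambda$. So for every minimizer $y'$ from time $j$,
$$s_j\le\tfrac12\quad\Longrightarrow\quad s_{j+1}\le6\Lambda s_j. \tag{2.4}$$

**Lemma 2.2.** *Let $y,y'$ be minimizers from time $i$. Let $\theta_j\in[0,1]$, with $\theta_i=0$ and $\theta_j=0$ for large $j$. Suppose that $|D^4f_j|\le\Lambda$ on the segment $[y_j,y_j']$ whenever $\theta_j\neq0$. Then*
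$$X(y+\theta w)\le\sum_{j>i}(\theta_j-\theta_{j-1})^2s_js_{j-1}+\Lambda\sum_{j>i}\theta_j^2s_j^4 . \tag{2.5}$$
*In the finite case $\theta_j$ may instead be constant for $j\ge n$, and the last sum then stops at $n$.*

**Proof.** It suffices to bound $X(y+\theta w)+X(y'-\theta w)$, since both terms are nonnegative. Write $Du_j=u_j-u_{j-1}$. The kinetic contribution to this sum is
$$\sum\big(|D(\theta w)_j|^2-Dw_j\cdot D(\theta w)_j\big)=\sum(D\theta_j)^2\,w_j\cdot w_{j-1}-\sum Dw_j\cdot D\big((\theta-\theta^2)w\big)_j .$$
Put $g_j(t)=f_j(y_j+tw_j)$. Sum the last term by parts and use (2.1). After adding the potential terms, the total is
$$\sum(D\theta_j)^2\,w_j\cdot w_{j-1}+\sum J(g_j,\theta_j),$$
where
$$J(g,\theta)=g(\theta)+g(1-\theta)-g(0)-g(1)+\theta(1-\theta)\big(g'(1)-g'(0)\big).$$
The expression $J$ vanishes when $g$ is a cubic polynomial. Subtract from $g_j$ its cubic Hermite interpolant at $0$ and $1$. The remainder is at most $\Lambda s_j^4t^2(1-t)^2/24$ in absolute value, so $|J(g_j,\theta_j)|\le\Lambda\theta_j^2s_j^4$.

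In the finite case $Dw_j=0$ for $j>n$, so no boundary term appears. ∎

A vector $\xi$ is an *$\varepsilon$-subgradient* of $U$ at $x$ if $U(x')\ge U(x)+\xi\cdot(x'-x)-\varepsilon$ for all $x'$.

**Lemma 2.3.** *Let $U$ be convex. The set of $x\in B_\rho$ at which $U$ has two $\varepsilon$-subgradients in $B_M$, at distance at least $\delta$ from each other, has measure at most $CM\rho^{d-1}\varepsilon/\delta^2$.*

**Proof.** Replace $U$ by the supremum of its affine minorants with slopes in $B_M$. This preserves the $\varepsilon$-subgradients in question and makes $U$ $M$-Lipschitz.

Put $t=4\sqrt d\,\varepsilon/\delta$. At each point of the set, $U(x+te)+U(x-te)-2U(x)\ge2\varepsilon$ for some coordinate vector $e$. This second difference is nonnegative, and its integral along any line parallel to $e$ is at most $2Mt^2$. Chebyshev's inequality gives the result. ∎

## 3 Main Estimates I

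In this section $k\ge1$ and $\rho,\Lambda\ge1$ are fixed. Let $\mathcal D$ be the event that $|D^2f_k|\le\Lambda$ on $B_{\rho+2}$. The function $\Phi(z)-f_k(z)-|z|^2$ is concave. Hence on $\mathcal D$ we have $D^2\Phi\le3\Lambda$ in $B_{\rho+2}$. Since $\Psi_\xi\ge0$, it follows that
$$\Psi_\xi(z+u)\le2\Psi_\xi(z)+3\Lambda|u|^2\qquad(z\in B_{\rho+1},\ |u|\le1). \tag{3.1}$$

Let $T(k,s,\varepsilon,b)$ be the set of $x\in\mathbb R^d$ for which there are $z,z'\in B_\rho$ with
$$s\le|z-z'|\le2s,\qquad G_k(x,z),\,G_k(x,z')\le\varepsilon,\qquad G_k(x,\cdot)\le b\ \text{ on }[z,z'].$$
At such a point two paths nearly tie, and the barrier between them is at most $b$.

**Proposition 3.1.** *If $0<2s\le r_0$ and $0<\varepsilon\le\min(b,1)$, then*
$$\mathbb E\big[\,|T(k,s,\varepsilon,b)|\,;\mathcal D\big]\le Ck^d\Lambda^{d-1}\rho^d\,\frac{\varepsilon b}{s^4}.$$

**Proof.** Let $\tilde T$ be the set of $\xi$ that satisfy the same conditions with $\Psi_\xi$ in place of $G_k(x,\cdot)$. By Fact 4, the left side equals $k^d\,\mathbb E[|\tilde T|;\mathcal D]$.

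Let $\mathcal R$ be the set of pairs $(\xi,p)$ such that $p$ lies in the middle third of a segment $[z,z']\subset B_{\rho+1}$, of length between $s$ and $2s$, with
$$\Psi_\xi(z),\ \Psi_\xi(z')\le3\varepsilon,\qquad\Psi_\xi(p)\le3b .$$
Let $W\subset B_{\rho+1}$ be the set of all $p$ that occur. Put $\lambda=\sqrt{\varepsilon/(3\Lambda)}$.

(i) Assume $\mathcal D$. If $\xi\in\tilde T$, then by (3.1) we may translate its segment by any vector of length at most $\lambda$. Therefore
$$|\mathcal R|\ge c\,s\lambda^{d-1}|\tilde T|.$$

Now fix $(\xi_0,p)\in\mathcal R$, with segment $[z,z']$ in the unit direction $e$. Let $(\xi,p)\in\mathcal R$ be another pair with the same $p$. Denote convex envelopes by a hat. They are nonnegative, $\hat\Psi_\xi(p)\le3\varepsilon$, and $\hat\Psi_\xi-\hat\Psi_{\xi_0}$ is affine with slope $\xi_0-\xi$. Consequently
$$(\xi-\xi_0)\cdot(q-p)\le\hat\Psi_{\xi_0}(q)+3\varepsilon\qquad\text{for all }q.$$
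Taking $q=z$ and $q=z'$ gives $|(\xi-\xi_0)\cdot e|\le18\varepsilon/s$. For $|u|=\lambda$, (3.1) at $z$ and $z'$ gives $\hat\Psi_{\xi_0}(p+u)\le7\varepsilon$, and so $|\xi-\xi_0|\le10\varepsilon/\lambda$. Thus
$$|\mathcal R|\le C\,|W|\,\frac\varepsilon s\Big(\frac\varepsilon\lambda\Big)^{d-1}.$$
Comparing the two bounds on $|\mathcal R|$, we find that on $\mathcal D$
$$|\tilde T|\le C\Lambda^{d-1}\frac{\varepsilon}{s^2}\,|W|. \tag{3.2}$$

(ii) Fix $p$. Apply Fact 3 and condition on everything except $\tau$. Up to a constant, $\Phi$ becomes $\Phi_\tau=\Phi_0+\tau h(\cdot-p)$.

Suppose that $p\in W$ for two values $\tau'<\tau$. Write $p=(1-t)z+tz'$, using the segment that belongs to $\tau$. The defining inequalities for $\tau$ and for $\tau'$ give, respectively,
$$\Phi_\tau(p)\ge(1-t)\Phi_\tau(z)+t\Phi_\tau(z')-3\varepsilon,$$
$$\Phi_{\tau'}(p)\le(1-t)\Phi_{\tau'}(z)+t\Phi_{\tau'}(z')+3b .$$
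Since $h(0)=0$ and $h(z-p),h(z'-p)\ge cs^2$, subtraction yields $\tau-\tau'\le Cb/s^2$.

The density of $\tau$ is bounded, so $\mathbb P(p\in W)\le Cb/s^2$. Hence $\mathbb E|W|\le C\rho^db/s^2$, and (3.2) completes the proof. ∎

Let $T'(k,\mu)$ be the set of $x$ for which there is $p\in B_\rho$ with $G_k(x,p)=0$ such that the inequality $G_k(x,z)\ge\mu h(z-p)$ fails for some $z$.

**Proposition 3.2.** *We have $\mathbb E[\,|T'(k,\mu)|\,;\mathcal D]\le Ck^d\Lambda^d\rho^d\mu$.*

**Proof.** Again use Fact 4 to pass to $\Psi_\xi$. Let $\tilde T'$ be the resulting set of $\xi$, and let $W$ be the set of corresponding points $p$.

At such a point the semiconcave function $\Phi$ has a supporting plane from below. So it is differentiable there, and $\xi=\nabla\Phi(p)$. On $\mathcal D$, Lemma 2.1 applied to $\hat\Phi$ shows that $p\mapsto\xi$ is $6\Lambda$-Lipschitz on subsets of $W$ of diameter at most $\frac12$. Thus $|\tilde T'|\le C\Lambda^d|W|$.

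Fix $p$ and vary $\tau$ as before. This does not change $\nabla\Phi(p)$. If $p\in W$ for both $\tau'<\tau$, the supporting plane at $\tau'$ shows that $\Psi_\xi\ge(\tau-\tau')h(\cdot-p)$ at $\tau$. Hence $\tau-\tau'<\mu$, and $\mathbb P(p\in W)\le C\mu$. ∎

## 4 Main Estimates II

For an integer $\ell$ put
$$L=\ell^{2d+12},\qquad N=N(\ell)=8\ell^3L .$$
Let $\mathcal G(\ell)$ be the event that the following two statements hold. In the finite case with $n<2N$, (b) is omitted.

**(a)** $|D^qf_j|\le\ell$ on $B(0,e^{2\ell})$ for $0\le q\le4$ and $j\le2N$.

**(b)** Let $y$ be a minimizer with $|y_0|,|y_1|\le e^\ell$, and let $y'$ be a minimizer from time $N$. If $s_j\le1/N$ for all $j\in[N,2N]$, then $s_j<e^{-\ell}$ for some $j\in[N,2N]$.

If (a) holds, $\ell$ is large, and $y_0,y_1\in B_R$ with $1\le R\le e^\ell$, then (2.1) gives
$$|y_j|\le C\ell N^2R\le e^{2\ell}-3\qquad(j\le2N). \tag{4.1}$$

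**Proposition 4.1.** *There is $\ell_0$ such that $\mathbb P(\mathcal G(\ell))\ge1-e^{-\ell}$ for all $\ell\ge\ell_0$.*

**Proof.** By Fact 2, (a) fails with probability at most $CNe^{2d\ell-c\ell^2}$. Suppose that (a) holds and that $y,y'$ violate (b), so that $e^{-\ell}\le s_j\le1/N$ on $[N,2N]$.

(i) *Many flat directions.* Let $m$ be one of the $2\ell^2$ numbers $N+(4i-2)\ell L$, $1\le i\le2\ell^2$. Choose $k\in[N,2N]$ to maximize $s_ke^{-|k-m|/L}$. Then
$$|k-m|\le\ell L,\qquad s_j\le e\,s_k\quad\text{for }|j-k|\le L.$$
The intervals $[k-L,k+L]$ obtained in this way are disjoint and lie in $(N,2N)$.

At most $2\ell$ dyadic intervals are needed to cover $[e^{-\ell},1/N]$. So there are a dyadic number $s\in[e^{-\ell}/2,1/N]$ and $\ell$ of these sites, $k_1<\dots<k_\ell$, with $s\le s_{k_i}\le2s$. For $t\in[0,1]^\ell$ put
$$\theta_j=\sum_it_i\big(1-|j-k_i|/L\big)_+,\qquad y(t)=y+\theta w,\qquad\eta=s/\sqrt L .$$
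Lemma 2.2 gives
$$X(y(t))\le C\ell\,(s^2/L+\ell Ls^4)\le C\ell\eta^2.$$

We next remove the dependence on $y_0$. Fix an $e^{-4\ell}$-net of $B(0,e^\ell)$ with at most $Ce^{5d\ell}$ points. For a net point $x$, consider
$$A(u)=\sum_{j=1}^{2N}\Big(\tfrac12|u_j-u_{j-1}|^2+f_j(u_j)\Big)+V_{2N}(u_{2N}),\qquad u_0=x,$$
on the class of paths with $|u_1|\le e^\ell$. Moving the starting point from $y_0$ to the nearest net point changes the action of any path in this class by at most $3e^{-3\ell}\le\eta^2$.

Call $u$ *nearly minimal* if $A(u)\le\min A+C_1\ell\eta^2$, where $C_1$ is a sufficiently large constant. We have shown that for some $x,s,k_1,\dots,k_\ell$ the following event $\mathcal B$ occurs:

> There are nearly minimal paths $u(t)$, $t\in[0,1]^\ell$, with $u(t)_{k_i}=p_i+t_iv_i$, where $s\le|v_i|\le2s$ and $|f_{k_i}|\le\ell$ on $B(p_i,1)$.

We now fix $x,s,k_1,\dots,k_\ell$ and estimate $\mathbb P(\mathcal B)$.

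(ii) *Choice of centers.* Let $\mathcal Z$ be a maximal $\eta$-separated subset of $\mathbb R^d/\Gamma$. For $z\in\mathcal Z^\ell$, let $E_z$ be the event that

* $|f_{k_i}(z_i)|\le\ell$ for all $i$;
* some nearly minimal path $u^0$ has $|u^0_{k_l}-z_l|_\Gamma\le\eta$ for all $l$;
* for each $i$, some nearly minimal path $u^i$ has $|u^i_{k_i}-z_i|_\Gamma\ge s/4$, and $|u^i_{k_l}-z_l|_\Gamma\le\eta$ for $l\ne i$.

On $\mathcal B$, take any $t\in[0,\frac12]^\ell$, and take $z_i\in\mathcal Z$ within $\eta$ of $p_i+t_iv_i$. Then $E_z$ occurs: let $u^0=u(t)$, and obtain $u^i$ by replacing $t_i$ with $1$. Each $z_i$ can be chosen in at least $s/(4\eta)=\sqrt L/4$ ways. Therefore
$$\big(\sqrt L/4\big)^\ell\,\mathbb P(\mathcal B)\le\sum_z\mathbb P(E_z). \tag{4.2}$$

(iii) *The estimate for one center.* Fix $z$. Apply Fact 3 to each $f_{k_i}$ at the point $z_i$, and condition on everything except $\tau=(\tau_1,\dots,\tau_\ell)$. Up to a constant, the action is
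$$A_\tau=A_0+\sum_i\tau_iH_i,\qquad H_i(u)=h(u_{k_i}-z_i).$$
Write $m(\tau)=\min A_\tau$. On $E_z$ we have $|\tau_i|\le C\ell$.

Suppose that $E_z$ holds for both $\tau$ and $\tau'$. Testing $A_\tau$ with the path $u^0$ that belongs to $\tau'$ gives
$$m(\tau)\le m(\tau')+C\ell^2\eta^2 .$$
Testing $A_{\tau'}$ with the path $u^i$ that belongs to $\tau$ gives
$$m(\tau')\le m(\tau)+C\ell^2\eta^2-(\tau_i-\tau_i')H_i(u^i).$$
Since $H_i(u^i)\ge cs^2$, we obtain $\tau_i-\tau_i'\le C\ell^2/L$. So the set of $\tau$ for which $E_z$ holds lies in a cube of side $C\ell^2/L$.

Next, let $E_z$ hold for $\tau$, and let $\tau'\in\tau+[1/\ell,2/\ell]^\ell$. If $u$ minimizes $A_{\tau'}$, comparison with $u^0$ gives
$$\frac1\ell\sum_iH_i(u)\le A_\tau(u^0)-A_\tau(u)+\frac2\ell\sum_iH_i(u^0)\le C\ell\eta^2 .$$
By (1.3), it follows that
$$|u_{k_i}-z_i|_\Gamma\le C_2\ell\eta\qquad\text{for all } i. \tag{4.3}$$
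Let $E_z'$ be the event that every minimizer of $A$ satisfies (4.3). We have shown that it holds on a cube of side $1/\ell$ next to $\tau$.

Since $|\tau_i|\le C\ell$, the Gaussian density varies by at most a factor $C^\ell$ over the union of the two cubes. Hence
$$\mathbb P(E_z)\le(C\ell^3/L)^\ell\,\mathbb P(E_z').$$

(iv) *Summation.* A given minimizer satisfies (4.3) for at most $(C\ell)^{d\ell}$ centers $z$. Thus $\sum_z\mathbb P(E_z')\le(C\ell)^{d\ell}$, and (4.2) gives
$$\mathbb P(\mathcal B)\le\big(C\ell^{d+3}L^{-3/2}\big)^\ell .$$
There are at most $Ce^{5d\ell}$ choices of $x$, at most $2\ell$ choices of $s$, and at most $(eN/\ell)^\ell=(C\ell^2L)^\ell$ choices of the sites. The total probability is therefore at most
$$C\ell e^{5d\ell}\big(C\ell^{d+5}L^{-1/2}\big)^\ell=C\ell e^{5d\ell}(C/\ell)^\ell ,$$
which is less than $\frac12e^{-\ell}$ for large $\ell$. ∎

## 5 Main Estimates III

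For $0<r\le1$ put
$$\Delta(x,r)=\operatorname{diam}\partial U_0(B(x,r)).$$
This quantity decreases to $a(x)$ as $r\to0$.

Let $Y(r,\delta)$ be the union of the balls $B(x,r)$ with $\delta\le\Delta(x,r)\le2\delta$. For $R\ge1$, let $Y(r,\delta,R)$ be the union of those among them for which $x\in B_R$ and $\partial U_0(B(x,r))\subset B_R$.

Suppose that $x',x''$ lie in one such ball and that $q$ lies in the convex hull of $\partial U_0(B(x,r))$. By convexity,
$$e_1(x',q)-e_1(x'',q)=U_0(x')-U_0(x'')-q\cdot(x'-x'')\le4r\delta. \tag{5.1}$$
In particular, every element of $\partial U_0(B(x,r))$ is a $4r\delta$-subgradient at every point of the ball. Lemma 2.3 then gives the deterministic bound
$$|Y(r,\delta,R)|\le CR^d\,r/\delta . \tag{5.2}$$
On average, much more is true.

**Proposition 5.1.** *There is $\kappa$ such that for $0<r\le\delta\le1\le R$,*
$$\mathbb E|Y(r,\delta,R)|\le CR^d\log^\kappa(2R/\delta)\Big(r\delta+\frac{r^2}{\delta^2}\Big).$$

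**Proof.** Take $\ell=\ell_0+\lceil3\log(2R/\delta)\rceil$, increasing $\ell_0$ if necessary, and let $N=N(\ell)$. If $2\delta>1/N$, the claim follows from (5.2). The complement of $\mathcal G(\ell)$ has probability at most $\delta^3$, so its contribution is also controlled by (5.2). We may thus assume that $2\delta\le1/N$ and that $\mathcal G(\ell)$ holds.

Let $B(x,r)$ be one of the balls that form $Y(r,\delta,R)$. By Fact 1 there are minimizers $y,y'$ starting in this ball with $s_1=\Delta(x,r)$. Then $s_0s_1\le4r\delta$.

We claim that there is $k\le2N$ (with $k\le n$ in the finite case) such that $\delta\le s_k\le r_0/2$ and the following holds. For every $t\in[0,1]$ there is a sequence $\theta$ with values in $[0,1]$, with $\theta_0=0$ and $\theta_k=t$, for which
$$X(y+\theta w)\le4r\delta+\ell^Cs_k^4. \tag{5.3}$$

**Case 1.** *Some $k\le2N$ has $s_k>1/N$.* Take the first such $k\ge1$. Then $k\ge2$, and (2.4) gives $s_k\le6\ell/N$ and $s_{k+1}\le6\ell s_k$. Let $\theta$ be supported at $k$. By (2.5), the excess is at most $C\ell s_k^2\le C\ell N^2s_k^4$.

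**Case 2.** *We have $s_j\le1/N$ for all $1\le j\le2N$.* By (b) there is $m\in[N,2N]$ with $s_m<e^{-\ell}\le\delta^3$. Let $k$ maximize $s_j$ on $[1,m-1]$. Put $\theta_j=t$ on this interval and $\theta_j=0$ elsewhere. By (2.5), the excess is at most
$$s_0s_1+\delta^3s_k+2N\ell s_k^4,$$
and $\delta^3s_k\le s_k^4$. In the finite case with $n<2N$, take instead $\theta_j=t$ for all $j\ge1$, and let $k$ maximize $s_j$ on $[1,n]$.

This proves the claim.

By (5.1), moving the starting point of any of these paths to another point of $B(x,r)$ adds at most $4r\delta$ to its excess. The same is true for $y$ and $y'$. Choose a dyadic $s$ with $s\le s_k\le2s$. Then
$$B(x,r)\subset T\big(k,\ s,\ 4r\delta,\ 8r\delta+\ell^Cs^4\big),$$
where, by (4.1), we may take $\rho=\ell^CR$. The event $\mathcal D$ holds with $\Lambda=\ell$.

There are at most $\ell^C$ pairs $(k,s)$, and $s\ge\delta/2$. By Proposition 3.1, each pair contributes at most
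$$\ell^CR^d\,r\delta\,\big(1+r\delta/s^4\big)\le C\ell^CR^d\big(r\delta+r^2/\delta^2\big).\qquad∎$$

## 6 Main Estimates IV

In this section the solution is eternal. Fix integers $R$ and $M$. Constants may now depend on them.

**6.1.** Let $\Omega_M$ be the event that
$$|D^qf_j(z)|\le M\log(2+j+|z|)\qquad\text{for all } j,\ z\text{ and }0\le q\le4 .$$
By Fact 2, the union of the events $\Omega_M$ has probability one. Almost surely the same bound holds for every $q$, with a random constant. By Proposition 4.1 and the Borel–Cantelli lemma, almost surely $\mathcal G(\ell)$ holds for all large $\ell$. We work on $\Omega_M$ and assume these two almost sure properties.

A minimizer is *in range* if $y_0,y_1\in B_R$. For such a minimizer, induction in (2.1) gives $|y_j|\le Cj^3$ for $j\ge1$. So the derivatives of $f_j$ of order at most four are bounded by $Cj$ on $B(y_j,1)$.

Put $\beta=5d+2$ and $\gamma=3\beta+12$. A minimizer is *$\nu$-stable* if
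$$G_j(y_0,z)\ge\nu j^{-\beta}h(z-y_j)\qquad\text{for all } j\ge1\text{ and all }z. \tag{6.1}$$
Let $\mathcal N(\nu)$ be the set of starting points of minimizers that are in range and are not $\nu$-stable. Apply Proposition 3.2 with $\rho=Ck^3$, $\Lambda=Ck$ and $\mu=\nu k^{-\beta}$, and sum over $k$. This gives
$$\mathbb E\big[\,|\mathcal N(\nu)|\,;\Omega_M\big]\le C\nu. \tag{6.2}$$

**Lemma 6.1.** *The following holds for all $\ell_1$ above a finite random threshold. Let $y$ be in range and $\nu$-stable, with $\nu\ge e^{-\ell_1/2}$. Let $y'$ be a minimizer from a time $i<N(\ell_1)$ such that*
$$s_{i+1}\le r_0,\qquad s_is_{i+1}\le\nu N(\ell_1)^{-\gamma}.$$
*Then $s_j\le j^{-\beta-5}$ for all $j>i$. Moreover $s_j\le e^{-j^\sigma}$ for all $j>2N(\ell_1)$, where $\sigma=1/(2d+16)$.*

**Proof.** Let $\ell\ge\ell_1$ and $N=N(\ell)$. Suppose that for some $m$ with $i\le m<N$,
$$s_{m+1}\le r_0,\qquad s_ms_{m+1}\le\nu\varepsilon,\qquad\varepsilon\le N^{-\gamma}. \tag{6.3}$$
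By (2.3) and (6.1), we have $h(w_j)\le\varepsilon j^\beta$ for all $j>m$.

Consider $m<j\le2N(2\ell)$, and note that $2N(2\ell)\le CN$. If $s_j\le r_0$, then
$$s_j\le C(\varepsilon N^\beta)^{1/2}\le CN^{-\beta-6}, \tag{6.4}$$
and (2.4) gives $s_{j+1}\le Cjs_j\le r_0$. By induction, (6.4) holds on this whole interval. In particular $s_j\le\min(j^{-\beta-5},1/N)$ there.

By property (b) of $\mathcal G(\ell)$, some $m'\in[N,2N]$ has $s_{m'}<e^{-\ell}$. By (2.4), $s_{m'+1}\le CNe^{-\ell}$. Hence
$$s_{m'}s_{m'+1}\le CNe^{-2\ell}\le\nu e^{-\ell}.$$
So (6.3) holds again, with $(2\ell,m',e^{-\ell})$ in place of $(\ell,m,\varepsilon)$.

Start with $\ell=\ell_1$ and $m=i$, and iterate. This gives the first assertion. It also gives, for $\ell=\ell_1,2\ell_1,4\ell_1,\dots$,
$$s_j\le e^{-\ell/4}\qquad\text{for } 2N(\ell)<j\le2N(4\ell).$$
For these $j$ we have $j\le C\ell^{2d+15}$, and so $j^\sigma\le\ell/4$. ∎

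**6.2.** We now pass from contraction to smoothness.

**Lemma 6.2.** *Let $y$ be in range and $\nu$-stable for some $\nu>0$. For all large $k$, the function $V_k$ is $C^\infty$ in the interior of $B=B(y_k,k^{-\gamma})$.*

**Proof.** Constants in this proof may depend on $\nu$ and on the realization. Let $y'$ be a minimizer from time $k$ with $y_k'=z\in B$. By (2.4), $s_{k+1}\le Ck^{1-\gamma}$.

Let $\ell_1$ be the least integer with $N(\ell_1)>k$. Then $N(\ell_1)\le Ck$, so Lemma 6.1 applies when $k$ is large. Uniformly in $z$, we get
$$s_j\le j^{-\beta-5}\quad(j>k),\qquad s_j\le e^{-j^\sigma}\quad(j>Ck). \tag{6.5}$$

For $m>k+1$, consider the convex set
$$\mathcal T_m=\{(u_j)_{k<j<m}:\ |u_j-y_j|\le j^{-\beta-4}\}.$$
With $u_k=z$ and $u_m=y_m$, put
$$A_m(z,u)=\sum_{j=k+1}^m\Big(\tfrac12|u_j-u_{j-1}|^2+f_j(u_j)\Big)+V_m(y_m),\qquad\tilde V_m(z)=\min_{u\in\mathcal T_m}A_m(z,u).$$

The Hessian of $A_m$ in $u$ does not depend on $z$. Let $\mathcal Q$ be this quadratic form at $u=y$. By (6.1) and (1.3), we have $\mathcal Q(v)\ge cj^{-\beta}|v_j|^2$ for each $j$. Averaging these inequalities with weights $j^{-2}$ gives
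$$\mathcal Q(v)\ge c\sum_jj^{-\beta-2}|v_j|^2 .$$
At any other point of $\mathcal T_m$, the Hessian differs from $\mathcal Q$ by at most $C\sum_jj^{-\beta-3}|v_j|^2$. Thus, once $k$ is large,
$$D_u^2A_m\ge c\,m^{-\beta-2}\quad\text{on }\mathcal T_m. \tag{6.6}$$

By (6.5), the sequence $y'$ belongs to $\mathcal T_m$. By (2.2),
$$V_k(z)\le\tilde V_m(z)\le A_m(z,y')\le V_k(z)+s_{m-1}s_m. \tag{6.7}$$
It follows from (6.5)–(6.7) that the point of $\mathcal T_m$ at which the minimum is attained is within $Cm^{\beta/2+1}e^{-(m-1)^\sigma}$ of $y'$. For large $m$, uniformly in $z$, this point is therefore interior to $\mathcal T_m$.

The implicit function theorem now shows that $\tilde V_m$ is smooth. The dimension of $\mathcal T_m$, the inverse Hessian, and each derivative of $A_m$ are bounded by powers of $m$. Hence
$$\|\tilde V_m\|_{C^q(B)}\le C_qm^{C_q}\qquad\text{for every } q.$$
By (6.7), the sup norm of $\tilde V_{m+1}-\tilde V_m$ decays faster than every power of $m$. By the interpolation inequality
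$$\|g\|_{C^q(B)}\le C\|g\|_{C^0(B)}^{1/2}\|g\|_{C^{2q}(B)}^{1/2},$$
so does each of its $C^q$ norms. Therefore $\tilde V_m\to V_k$ in every $C^q$. ∎

## 7 Proof of the theorems

Write $\Sigma=\Sigma_n$ and $S=S_n$. Throughout this section $r$ and the summation variable $\delta$ are dyadic. Put
$$\Sigma^*=\{x:\ \Delta(x,r)>r^{2/5}\text{ for all sufficiently small } r\}.$$
Then $S\subset\Sigma^*\subset\Sigma$. We estimate the measure of $\Sigma^*$ and show that the rest of $\Sigma$ is negligible.

**Lemma 7.1.** *If $x\notin\Sigma^*$, then a unique minimizer $y$ starts at $x$. If moreover $V_k$ is smooth near $y_k$ for some $k\ge1$, then $x\notin\Sigma$.*

**Proof.** We have $a(x)=0$. So $y_1$ is unique, and then (2.1) determines $y$. For the same reasons, minimizers starting near $x$ stay near $y$ up to time $k$. Near $x$, therefore, $V_0$ is the minimum of a smooth action over $(u_1,\dots,u_k)$ close to $(y_1,\dots,y_k)$. If the Hessian of this action at $y$ is nondegenerate, then $V_0$ is smooth near $x$ by the implicit function theorem.

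Otherwise let $v\neq0$ be a null vector. It solves the linearization of (2.1) with $v_0=0$, so $v_1\ne0$. The excess along $y+tv$ is smooth and nonnegative in $t$, and its second derivative vanishes at $t=0$. It is therefore $O(t^4)$. This gives, for all $u$,
$$U_0(x+u)\ge U_0(x)+(y_1+tv_1)\cdot u-Ct^4 .$$
Take $u=rv_1/|v_1|$ and $t=cr^{1/3}$ with $c$ small. We obtain
$$r\Delta(x,r)\ge U_0(x+u)-U_0(x)-y_1\cdot u\ge c'r^{4/3}$$
for all small $r$. Then $x\in\Sigma^*$, a contradiction. ∎

**Proof of Theorem 1.1.** Let $O_R$ be the set of $x$ such that both $x$ and $\partial U_0(x)$ lie in the interior of $B_R$. Every bounded set is contained in some $O_R$.

(i) For $0<\delta_0\le\infty$, let $Z=\{x\in\Sigma^*\cap O_R:\ a(x)<\delta_0\}$. If $x\in Z$ and $r$ is small enough, then $B(x,r)\subset Y(r,\delta,R)$ for some $\delta$ with $\frac12r^{2/5}\le\delta\le\delta_0$.

The set $Z$ is an increasing union of sets on which "small enough" is uniform. Cover each of these by balls of radius $2r$ centered at a maximal $2r$-separated subset. This gives
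$$H^{d-1}(Z)\le C\liminf_{r\to0}\ \frac1r\sum_{r^{2/5}/2\le\delta\le\delta_0}|Y(r,\delta,R)|. \tag{7.1}$$
Apply Fatou's lemma, using Proposition 5.1 for $\delta\le1$ and (5.2) for $\delta>1$. The terms $r^2/\delta^2$ disappear in the limit: we have $r/\delta^2\le4r^{1/5}$, and there are $O(\log(1/r))$ such terms.

We conclude that $\mathbb EH^{d-1}(Z)$ is finite for $\delta_0=\infty$ and tends to zero as $\delta_0\to0$. So almost surely $\Sigma^*$ has locally finite measure, and $H^{d-1}(\Sigma^*\setminus S)=0$.

(ii) We work on $\Omega_M$, as in Section 6. Let $x\in O_R\cap(\Sigma\setminus\Sigma^*)$, and let $y'$ be its minimizer. There are arbitrarily small $r$ with $\Delta(x,r)\le r^{2/5}$. We claim that for all sufficiently small $r$ of this kind,
$$B(x,r)\subset\mathcal N(r^{6/5}). \tag{7.2}$$

When $r$ is small, all minimizers starting in $B(x,r)$ are in range. So if (7.2) fails, one of them, say $y$, is $\nu$-stable with $\nu=r^{6/5}$. For the pair $y,y'$ we have
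$$s_1\le r^{2/5},\qquad s_0s_1\le\nu r^{1/5}.$$
Lemma 6.1 applies with $i=0$ and $\ell_1=\lceil3\log(1/r)\rceil$, because $N(\ell_1)$ is only polylogarithmic in $1/r$. Hence $s_k<k^{-\gamma}$ for all large $k$. By Lemma 6.2, $V_k$ is smooth near $y_k'$ for large $k$. Lemma 7.1 then gives $x\notin\Sigma$, a contradiction. This proves (7.2).

For each $r$, the points $x$ that satisfy (7.2) can be covered by $Cr^{-d}|\mathcal N(r^{6/5})|$ balls of radius $2r$. By (6.2), almost surely on $\Omega_M$,
$$\sum_{r\le1}r^{-1}|\mathcal N(r^{6/5})|<\infty.$$
Every point of $O_R\cap(\Sigma\setminus\Sigma^*)$ satisfies (7.2) for infinitely many $r$, so this set has zero $H^{d-1}$ measure. Letting $R$ and $M$ tend to infinity completes the proof. ∎

**Proof of Theorem 1.2.** The random set $Y(r,\delta)$ is stationary. Let $M(x)$ be the Lipschitz constant of $\varphi_n$ on $B(x,3)$, and let $M_*$ be its Lipschitz constant on $B_4$. The interior gradient estimate for the convex function $U_0$ gives
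$$M_*\le C+C\int_{B_8}|\nabla\varphi_n|,\qquad\text{so}\qquad\mathbb EM_*^2\le C(1+\mathcal E).$$
By (5.1) and Lemma 2.3,
$$|Y(r,\delta)\cap B_1|\le C(1+M_*)\,r/\delta. \tag{7.3}$$

Let $r\le\delta\le1$ and put $R=8\delta^{-2}$. A point $x\in Y(r,\delta)\cap B_{R/4}$ with $M(x)\le R/2$ belongs to $Y(r,\delta,R)$. By stationarity and Proposition 5.1,
$$\mathbb P\big(0\in Y(r,\delta),\ M(0)\le R/2\big)\le C\log^\kappa(2/\delta)\,\big(r\delta+r^2/\delta^2\big).$$
By stationarity and (7.3),
$$\mathbb P\big(0\in Y(r,\delta),\ M(0)>R/2\big)\le C\frac r\delta\,\mathbb E\big[1+M_*\,;\,M_*>R/2\big]\le C(1+\mathcal E)\,r\delta .$$
For $\delta>1$, (7.3) gives $\mathbb P(0\in Y(r,\delta))\le C(1+\mathcal E)r/\delta$.

Now repeat the argument for (7.1), with $Z=\{x\in\Sigma^*\cap Q:\ a(x)<\delta_0\}$ and with $Y(r,\delta)$ restricted to a fixed neighborhood of $Q$. Summing over dyadic $\delta\le\delta_0$ gives (1.4) and (1.5) for $\Sigma^*$, with constant $C(1+\mathcal E)$. By part (ii) of the preceding proof, $\Sigma\setminus\Sigma^*$ is null. ∎

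**Proof of Theorem A.** We may assume $\varphi_0=0$. Then $V_n=0$ is smooth, so Lemma 7.1 gives $\Sigma=\Sigma^*$. The field $\nabla\varphi_n$ is stationary, and Lemma A.1 below bounds $\mathcal E$ independently of $n$. The estimate of $\Sigma^*$ in the preceding proof uses only these facts and Section 5, which includes the finite case. ∎

**Proof of Corollary 1.1.** A semiconcave function with periodic gradient has its gradient within a bounded distance of its mean. Translate the solution and all the kicks by one independent uniform point of the torus. The result is an eternal solution with stationary, bounded velocity, and the area of its singular set on the torus is unchanged. Apply Theorem 1.2. ∎

## Appendix A

The following lemma bounds the mean energy by the growth rate of the potential. This relation is used for the viscous equation on the line in [DGR].

**Lemma A.1.** *If $\varphi_0=0$, then $\mathbb E|\nabla\varphi_n(0)|^2\le C$ for all $n\ge1$.*

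**Proof.** For a path $y_0=0,y_1,\dots,y_{n+1}$, with kicks $f_1,\dots,f_{n+1}$, put
$$T=\sum_j\tfrac12|y_j-y_{j-1}|^2,\qquad P=\sum_jf_j(y_j),\qquad Z=\sup_y\,(-P-T/2).$$
Bound $e^Z$ by a sum over the sequences of unit lattice cubes that the path may visit. Independence and Fact 2 give $\mathbb Ee^Z\le C^{n+1}$, so $\mathbb EZ\le C(n+1)$. In particular, the means $m_n=\mathbb E\varphi_n(0)$ are finite.

Let $y$ minimize $T+P$, so that $T+P=\varphi_{n+1}(0)\le\sum_jf_j(0)$. Then
$$T/2\le\sum_jf_j(0)+Z,\qquad -P\le Z+T/2 .$$
Hence $\mathbb E(2T-P)\le C(n+1)$.

Delete the point $y_j$ and the kick $f_j$. What remains is a competitor for an $n$-step problem whose minimum has mean $m_n$. The deletion increases the action by at most
$$\tfrac12|y_j-y_{j-1}|^2+\tfrac12|y_{j+1}-y_j|^2-f_j(y_j),$$
where the second term is absent for $j=n+1$. Averaging over $j$ gives
$$m_n-m_{n+1}\le\frac{\mathbb E(2T-P)}{n+1}\le C .$$

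On the other hand, put $q=\nabla\varphi_n(0)$, which exists almost surely by stationarity. Test (1.2) with $z=-q/2$. Semiconcavity gives
$$\varphi_{n+1}(0)\le\varphi_n(0)-\tfrac14|q|^2+F_n(-q/2).$$
Since $F_n$ is independent of $q$, it follows that $\mathbb E|q|^2\le4(m_n-m_{n+1})\le C$. ∎

**Remark A.1.** The Krylov–Bogolyubov argument now shows that the hypotheses of Theorem 1.2 can be met. Let $\varphi_0=0$. For $x\in B_\rho$ and $1\le t\le\rho$, the interior gradient estimate and the Cauchy–Schwarz inequality give
$$|\nabla\varphi_n(x)|\le Ct+C(\rho/t)^{d/2}\Big(\rho^{-d}\int_{B_{3\rho}}|\nabla\varphi_n|^2\Big)^{1/2}.$$
Taking $t=\rho^{d/(d+2)}$ yields $\mathbb E\sup_{B_\rho}|\nabla\varphi_n|\le C\rho^{d/(d+2)}$.

Fix $\alpha$ with $d/(d+2)<\alpha<1$. The sets
$$\{\psi:\ \psi(0)=0,\ |\nabla\psi|\le M(1+|x|)^\alpha\}$$
are compact for locally uniform convergence. As $M\to\infty$, they contain $\varphi_n-\varphi_n(0)$ with probability tending to one, uniformly in $n$. For almost every kick, the map (1.2) is continuous on each of them.

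Any limit of the Cesàro averages of the laws of $\varphi_n-\varphi_n(0)$ is therefore invariant. Under this limit the gradient is stationary in space and has finite energy. The corresponding two-sided Markov chain is an eternal solution.
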